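\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\tow}{tow}

\title{The Additive Term in the $(p,q)$-Theorem for Unions of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HD_d^{(s)}(p,q)$ be the largest piercing number of a finite family in $\R^d$ that has the $(p,q)$-property and whose members are unions of at most $s$ convex sets. For large $q$, Keller and Smorodinsky (2026) showed that the additive term $\HD_d^{(s)}(p,q)-(p-q)$ lies between $d(s-1)+1$ and roughly $(sp/q)^{\rho_d}$, where $\rho_d$ is Rubin's exponent for weak $\eps$-nets. We determine this term up to a constant factor, uniformly in $s$, once $q$ passes a polynomial threshold.

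\noindent (i) Fix $d\ge2$, $\rho_d<\rho\le d$ and $\delta>0$. If $q\ge C(s^{d+\delta}+sp^{1-1/\rho})$, then
$\HD_d^{(s)}(p,q)=p-q+\Theta(\Lambda_d(s))$ for an explicit combinatorial function $\Lambda_d$.

\noindent (ii) We have $\Lambda_2(s)=\Theta(s)$, $\Lambda_3(s)=\Theta(s\alpha(s))$ and $\Lambda_d(s)=s\,2^{\alpha(s)^{\Theta(1)}}$ for $d\ge4$, where $\alpha$ is the inverse Ackermann function. So the additive term is almost linear in every dimension, and superlinear for $d\ge3$.

\noindent (iii) In the plane the additive term is $(3+o(1))s$ for $C(s^{C}+sp^{1-1/\rho})\le q\le\exp(s^{o(1)})$, although it is at most $2s+1$ for much larger $q$. Hence the constant factor in (i) cannot be removed in general.
\end{abstract}

\section{Introduction}
\subsection{Background}

\paragraph{The $(p,q)$ problem.}
A finite family $\F$ of at least $p$ nonempty sets has the \emph{$(p,q)$-property} when any $p$ of its members include $q$ with a common point. We write $\tau(\F)$ for the least number of points needed to meet all members of $\F$. Answering a question of Hadwiger and Debrunner~\cite{HD57}, Alon and Kleitman~\cite{AK92} bounded $\tau(\F)$ in terms of $p,q,d$ for convex sets in $\R^d$, whenever $q\ge d+1$. Alon and Kalai~\cite{AK95} extended this to \emph{$s$-convex} sets, the unions of at most $s$ convex sets, which we call components. The best possible bound for $s$-convex sets is denoted $\HD_d^{(s)}(p,q)$. It is always larger than $p-q$, and we call $\HD_d^{(s)}(p,q)-(p-q)$ the \emph{additive term}.

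\paragraph{Weak $\eps$-nets.}
Let $f_d(\eps)$ be the least integer such that, for every finite multiset $P\subset\R^d$, some $f_d(\eps)$ points meet all convex sets containing at least $\eps|P|$ points of $P$. Call $\rho\in(1,d]$ \emph{admissible} if $f_d(\eps)=O(\eps^{-\rho})$. By Rubin's theorems~\cite{Rub22,Rub26}, every $\rho\in(\rho_d,d]$ is admissible, where $\rho_2=3/2$, $\rho_3=2.558$, $\rho_4=3.48$, and $\rho_d=(d+\sqrt{d^2-2d})/2$ for $d\ge5$. For $d\ge3$, Bhore, Browne and Zheng~\cite{BBZ26} proved $f_d(\eps)=\Omega(\eps^{-\gamma_d})$ with $\gamma_d\ge3/2$ and $\gamma_d=\sqrt{d/2}+O(1)$.

\paragraph{The range of large $q$.}
For $s=1$, Keller, Smorodinsky and Tardos~\cite{KST18} showed that the additive term is at most $2$ when $q\ge p^{1-1/d+\delta}$ and $p$ is large. Keller~\cite{Kel26a} recently obtained the exact value $1$ for $q\ge p^{1-1/\rho_d+\delta}$, and tied this threshold to weak nets.

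For general $s$, the closest work is that of Keller and Smorodinsky~\cite{KS26}. For $d\ge2$, $p>q$ and $q\ge C_d\log(esp)$ they proved
\begin{equation}\label{eq:KS}
d(s-1)+1\ \le\ \HD_d^{(s)}(p,q)-(p-q)\ \le\ O\Bigl(\Bigl(\frac{sp}{q}\log\frac{esp}{q}\Bigr)^{\rho_d+\delta}\Bigr).
\end{equation}
On the line they placed the additive term between $s$ and $2s+1$ for $q\ge Cs\log(2s)\log(ep)$; see~\cite{Kel26b} for later work on the line. For $d\ge2$, the two sides of~\eqref{eq:KS} differ by a power of $s$ however large $q$ is.

\subsection{Our results}

Throughout, $d\ge2$, an admissible $\rho$, and $\delta\in(0,1]$ are fixed. Constants may depend on these three parameters but not on $s,p,q$. Logarithms are binary.

\subsubsection{The additive term in a general dimension}

A \emph{pattern} on $[m]=\{1,\dots,m\}$ is a partition of $[m]$ into $d+1$ nonempty intervals. A set \emph{crosses} the pattern if it meets all $d+1$ intervals. A list of patterns on $[m]$ is \emph{$s$-forcing} if every $s$-coloring of $[m]$ has a color class that crosses one of them. Let $\Lambda_d(s)$ be the least size of an $s$-forcing list, over all $m$.

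\begin{theorem}[Main theorem]\label{thm:main}
There is a constant $C$ such that, for all $s\ge1$ and $p\ge q\ge C(s^{d+\delta}+sp^{1-1/\rho})$,
\[
p-q+\Lambda_d(s)\ \le\ \HD_d^{(s)}(p,q)\ \le\ p-q+C\Lambda_d(s).
\]
\end{theorem}

The growth of $\Lambda_d$ follows from the interval-chain bounds of Alon, Kaplan, Nivasch, Sharir and Smorodinsky~\cite{AKNSS08}. Put $t=\lfloor d/2\rfloor-1$. Let $\beta_d(x)=x^t/t!$ for even $d$, and $\beta_d(x)=x^t\log x/t!$ for odd $d$.

\begin{theorem}\label{thm:growth}
We have $s\le\Lambda_2(s)\le2s-1$ and $\Lambda_3(s)=\Theta(s\alpha(s))$. For $d\ge4$,
\[
\Lambda_d(s)=s\cdot2^{(1+o(1))\beta_d(\alpha(s))}.
\]
\end{theorem}

Thus, in the range of Theorem~\ref{thm:main}, the upper bound in~\eqref{eq:KS} becomes almost linear in $s$ and independent of $p/q$. The lower bound in~\eqref{eq:KS} has the wrong order for every $d\ge3$. Near the diagonal, we also gain over~\eqref{eq:KS} well below the polynomial threshold.

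\begin{theorem}\label{thm:diagonal}
There is a constant $C$ such that, if $C\log(esp)\le q\le p\le1.1q$, then
\[
\HD_d^{(s)}(p,q)\le p-q+O\Bigl(\Lambda_d(s)+\Bigl(\frac{p-q+\log(sp)}{p}\Bigr)^{\frac{\rho-1}{d-1}}s^{\rho+\delta}\Bigr).
\]
\end{theorem}

\subsubsection{The planar case}

One might hope that the additive term in Theorem~\ref{thm:main} equals $\Lambda_d(s)$, or at least depends on $s$ alone. This is false in the plane, where we find the correct constant.

\begin{theorem}\label{thm:plane}
Let $d=2$ and $s\ge2$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] If $p\ge q\ge C(s^{C}+sp^{1-1/\rho})$, then $\HD_2^{(s)}(p,q)\le p-q+3s+Cs/\log s$.
\item[(b)] For all $p\ge q\ge3$, we have $\HD_2^{(s)}(p,q)\ge p-q+3s-Cs\log\log(sq)/\log s$.
\end{enumerate}
In particular, the additive term is $(3+o(1))s$ when the hypothesis of (a) holds and $q\le\exp(s^{o(1)})$.
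\end{theorem}

For much larger $q$ the planar additive term drops to at most $2s+1$; see Remark~\ref{rem:drop}.

\subsubsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $s\ge1$ and $p\ge q\ge d+1$.
\begin{enumerate}
\item[(a)] $\HD_d^{(s)}(p,q)\ge p-q+\Lambda_d(s)$.
\item[(b)] If $p\ge4q$, then $\HD_d^{(s)}(p,q)\ge\frac12f_d\bigl(\frac{2q}{sp}\bigr)$.
\end{enumerate}
\end{theorem}

Part (b) explains the threshold in Theorem~\ref{thm:main}. Suppose $f_d(\eps)=\Omega(\eps^{-\gamma})$ with $\gamma>1$, and let $p\ge4q$ with $sp/q$ large. Then the conclusion of Theorem~\ref{thm:main} forces $q=\Omega(sp^{1-1/\gamma})$. So the term $sp^{1-1/\rho}$ cannot be improved without improving weak nets, and by~\cite{BBZ26} a threshold of this shape is necessary for $d\ge3$. The other term, $s^{d+\delta}$, is redundant once $p$ exceeds a fixed power of $s$. We do not know whether it can always be omitted.

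\paragraph{Organization of the paper.}
Section~\ref{sec:upper} contains the upper bounds in a general dimension, Section~\ref{sec:plane} treats the plane, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Theorem~\ref{thm:growth} is derived in Appendix~\ref{app:growth}.

\section{Upper bounds in a general dimension}\label{sec:upper}

\subsection{Preliminaries}

Families are indexed, and $\tau$ depends only on which subfamilies intersect. This information is preserved if we replace the components by convex hulls of finitely many witness points, and again if we then thicken them slightly. In particular, we may take all components to be compact.

For $0<\eps<1$, let $W(s,\eps)$ be the largest value of $\tau(\F)$ over finite families of $s$-convex sets for which some finitely supported probability measure $\mu$ satisfies $\mu(F)>1-\eps$ for all $F\in\F$. By the two operations above, we may assume that $\mu$ is uniform on a set $P$ in general position, and that $|P|$ is a multiple of any prescribed integer. We call $P$ \emph{standard} when it is in general position and its size is divisible enough for the argument at hand. Each $F$ has a component of measure more than $(1-\eps)/s$, so
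\begin{equation}\label{eq:net}
W(s,\eps)\le f_d\bigl((1-\eps)/s\bigr).
\end{equation}

We use the theorems of Carath\'eodory and Tverberg, the centerpoint theorem, and the following two facts.

\begin{lemma}[{\cite[Section~8.1]{Mat02}}]\label{lem:lex}
The lexicographic minimum of a nonempty intersection of finitely many compact convex sets in $\R^d$ is also the lexicographic minimum of the intersection of at most $d$ of them.
\end{lemma}

\begin{lemma}[Simplicial partitions~\cite{Mat92}]\label{lem:partition}
For every $r\ge1$, a standard set $X$ has $r$ disjoint subsets of size $|X|/(2r)$, called cells, each lying in the interior of an associated simplex, such that every hyperplane meets at most $cr^{1-1/d}$ of the simplices. Here $c$ depends only on $d$.
\end{lemma}

To get this form, take Matou\v{s}ek's partition with class sizes in $[|X|/(2r),|X|/r)$, keep $r$ classes, and trim them.

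\begin{lemma}\label{lem:Lambda}
We have $s\le\Lambda_d(s)\le(ds)^d$, and $\Lambda_d(t)/t\le2\Lambda_d(s)/s$ for $t\le s$. A shortest $s$-forcing list can be taken on $[m]$ with $m\le d\Lambda_d(s)+1$.
\end{lemma}

\begin{proof}
The list of all patterns on $[ds+1]$ is $s$-forcing. Merging neighbors that no pattern separates gives the bound on $m$. Since $\Lambda_d(1)=1$, the other claims follow from $\Lambda_d(s+t)\ge\Lambda_d(s)+\Lambda_d(t)$.

To prove this inequality, take $\Lambda_d(s)+\Lambda_d(t)-1$ patterns and sort them by their first cut. Split $[m]$ at the first cut of the $\Lambda_d(s)$-th pattern. Fewer than $\Lambda_d(s)$ patterns can be crossed by a subset of the left part, and fewer than $\Lambda_d(t)$ by a subset of the right part. Color the two parts with $s$ and $t$ separate colors.
\end{proof}

\subsection{Piercing sets of almost full measure}

The following proposition is the geometric core of the paper.

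\begin{proposition}\label{prop:W}
For $s\ge1$ and $\eps\le1/2$, we have $W(s,\eps)=O\bigl(\Lambda_d(s)+\eps^{(\rho-1)/(d-1)}s^{\rho+\delta}\bigr)$.
\end{proposition}

We first handle extremely small $\eps$. Ramsey's theorem was combined with interval chains in a similar way by Bukh, Loh and Nivasch~\cite{BLN17}. Write $\tow_j$ for the $j$-fold iterate of $x\mapsto2^x$.

\begin{lemma}\label{lem:ramsey}
There is $j=j(d)$ such that $W(s,\eps)\le\Lambda_d(s)$ whenever $\eps\le1/\tow_j(s)$.
\end{lemma}

\begin{proof}
Put $L=(d+1)^2$. A \emph{type} is an ordered partition $(A_1,\dots,A_d,Y)$ of $[L]$ into parts of size $d+1$. A sequence of $L$ points has this type if the hulls of the points indexed by $A_1,\dots,A_d$ intersect, and the lexicographic minimum of their intersection lies in the hull of the points indexed by $Y$. By Tverberg's and Carath\'eodory's theorems, any $L$ points split into $d+1$ groups of size $d+1$ whose hulls intersect. So by Lemma~\ref{lem:lex} every sequence has some type. A longer sequence is \emph{$\pi$-homogeneous} if all its subsequences of length $L$ have type $\pi$.

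Fix a shortest $s$-forcing list on $[m]$, with $m=O(s^d)$, and let $M=(m+1)L+m$. By Ramsey's theorem there is $R\le\tow_L(O(M))$ such that every sequence of $R$ points has a homogeneous subsequence of length $M$. Apply this to independent samples from $\mu$ and take a union bound over subsequences and types. For some type $\pi$, a sequence of $M$ independent samples is $\pi$-homogeneous with probability at least $\beta=\Omega(2^{-R})$. Choose $j$ so that $\tow_j(s)\ge m/\beta$.

Write the sequence as $G_0,y_1,G_1,\dots,y_m,G_m$, where each $G_i$ is a block of $L$ points. Fix the blocks so that the conditional probability of homogeneity is at least $\beta$. The positions in $Y$ split the other positions of $\pi$ into runs of lengths $e_0,\dots,e_{d+1}$. Consider a pattern with cuts just after $c_1<\dots<c_d$, and put $c_0=0$ and $c_{d+1}=m$. Fill the $i$-th run with the first $e_i$ points of $G_{c_i}$. These points determine the lexicographic minimum $z$ in the definition of $\pi$. If $y=(y_1,\dots,y_m)$ makes the sequence homogeneous and $I\subseteq[m]$ crosses the pattern, then $z\in\conv\{y_i:i\in I\}$. We take this point $z$ for each pattern in the list.

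Let $F\in\F$. The probability that some $y_i$ lies outside $F$ is less than $m\eps\le\beta$. Hence some $y\in F^m$ makes the sequence homogeneous. Color $i$ by a component containing $y_i$. Some color class crosses a pattern in the list, and its component contains the corresponding point $z$.
\end{proof}

The next lemma lets us shrink $s$ to a polylogarithm at a polynomial cost in $\eps$. Its use of centerpoints follows Matou\v{s}ek and Wagner~\cite{MW04}. The new ingredient is a sparse random tree, in which the net only has to deal with the siblings along one path at a time.

\begin{lemma}[Sparse clusters]\label{lem:tree}
For every $\eta>0$ there are constants $K,b$ such that the following holds for $m\ge K$. Every standard set $P$ has disjoint subsets $X_1,\dots,X_m$ of size at least $m^{-d-\eta}|P|$, and there is a set $N$ of at most $m\log^bm$ points, such that every convex set avoiding $N$ meets at most $K$ of the $X_i$.
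\end{lemma}

\begin{proof}
Fix an integer $a>(2d+1)/\eta$ and let $m$ be large. Put $\ell=\lceil\log m\rceil$, $B=\ell^a$ and $r=(B\ell^2)^d$. Let $D\le\ell$ be the least integer with $B^D\ge2m$.

We build a random $B$-ary tree of depth $D$ with root $P$. At each node, apply Lemma~\ref{lem:partition}, divide the $r$ cells into $B$ equal groups, and choose one child uniformly from each group. All choices are independent. Since $2r\le B^{d+(2d+1)/a}$ and $B^D<2mB$, every leaf has size $(2r)^{-D}|P|\ge m^{-d-\eta}|P|$.

The \emph{side nodes} of a leaf are the siblings of the nodes on its path from the root. Fix a leaf and condition on this path. Its side nodes are then independent. For a fixed hyperplane, the expected number of their simplices that it meets is at most
\[
D\cdot cr^{1-1/d}\cdot B/r\le c/\ell .
\]
So it meets $k$ or more of them with probability at most $(c/\ell)^k$. Hyperplanes have only $O((Dr)^d)=\ell^{O(1)}$ different positions relative to the vertices of the $Dr$ candidate simplices. Hence, for a suitable constant $k$, with probability at least $1/2$ no hyperplane meets the simplices of $k$ side nodes. Fix a tree in which $m$ leaves $X_1,\dots,X_m$ have this property.

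Pick a representative point in each node. For each $X_i$ and each set of $(d+1)k$ of its side nodes, put a centerpoint of their representatives into $N$. Then $|N|\le m(BD)^{(d+1)k}\le m\log^bm$ for a constant $b$.

Let $Q$ be a convex set avoiding $N$. Suppose that it meets $(d+1)k$ side nodes of some $X_i$, and choose a point of $Q$ in each. A hyperplane strictly separates the chosen points from the corresponding centerpoint. At least $k$ representatives lie in the closed halfspace containing the centerpoint, so the hyperplane meets $k$ of the simplices. This is impossible. Thus $Q$ meets fewer than $(d+1)k$ side nodes of each $X_i$.

Finally, consider the subtree spanned by those $X_i$ that $Q$ meets. Walk down from the root, always to a child with the most leaves of this subtree. At a node with $g$ children in the subtree, the number of leaves drops by a factor of at most $g\le2^{g-1}$, and we pass $g-1$ side nodes that meet $Q$. So the subtree has at most $2^{(d+1)k}$ leaves.
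\end{proof}

\begin{lemma}\label{lem:recursion}
For every $\eta>0$ there are constants $A,b$ such that, if $1\le t\le s$ and $\eps'=A\eps(s/t)^{d-1+\eta}<1$, then
\[
\frac{W(s,\eps)}{s}\le A\cdot\frac{\log^b(2s)+W(t,\eps')}{t}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tree} with $m=\lceil2Ks/t\rceil$, and choose $A$ so that $\eps'\ge2\eps m^{d-1+\eta}$. Let $F\in\F$ avoid $N$. Fewer than $Ks/t\le m/2$ of the $X_i$ are met by more than $t$ components of $F$. Also, $F$ misses fewer than $\eps|P|$ points, so it misses an $\eps'$-fraction or more of fewer than $m/2$ of the $X_i$. Hence, for some $i$, at most $t$ components of $F$ cover more than a $(1-\eps')$-fraction of $X_i$. The members assigned in this way to one $X_i$ can be pierced by $W(t,\eps')$ points. Thus $W(s,\eps)\le m\log^bm+mW(t,\eps')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:W}]
By~\eqref{eq:net} we may assume that $s$ is large. Put $\eta=\delta/(3d)$.

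Suppose first that $\eps\le s^{-(d-1)-2\eta}$. Set $s_0=s$ and $s_{i+1}=\lceil\log^b(2s_i)\rceil$. Apply Lemma~\ref{lem:recursion} $j+1$ times, with $j$ as in Lemma~\ref{lem:ramsey}. The second argument of $W$ never exceeds $\eps^*=A^{j+1}s^{-\eta}$, so
\[
W(s,\eps)/s=O\bigl(1+W(s_{j+1},\eps^*)/s_{j+1}\bigr).
\]
Now $s_{j+1}$ is bounded by a fixed power of the $(j+1)$-fold iterated logarithm of $s$. Hence $\tow_j(s_{j+1})=s^{o(1)}\le1/\eps^*$. Lemmas~\ref{lem:ramsey} and~\ref{lem:Lambda} give $W(s,\eps)=O(\Lambda_d(s))$.

Otherwise put $t=\lceil\eps^{1/(d-1)}s^{1+3\eta}\rceil\ge s^\eta$. If $t>s$, then~\eqref{eq:net} gives $W(s,\eps)=O(s^\rho)=O(st^{\rho-1})$. If $t\le s$, then $\eps'\le As^{-2\eta}\le1/2$, and Lemma~\ref{lem:recursion} with~\eqref{eq:net} again gives $O(st^{\rho-1})$. Finally, $st^{\rho-1}=O(\eps^{(\rho-1)/(d-1)}s^{\rho+\delta})$.
\end{proof}

\subsection{From almost full measure to the $(p,q)$-property}

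Let $\dep(\cS)$ be the largest number of members of $\cS$ with a common point, and let $\dfc(\cS)=|\cS|-\dep(\cS)$ be the \emph{deficiency}. Then $\tau(\cS)\le\dfc(\cS)+1$. On disjoint families, $\dep$ is subadditive and $\dfc$ is superadditive. Suppose that $\F$ has the $(p,q)$-property and $\cS\subseteq\F$. If $|\cS|\le p$, then extending $\cS$ to $p$ members shows that $\dfc(\cS)\le p-q$. If $\dep(\cS)<q$, then $|\cS|<p$. Thus
\begin{equation}\label{eq:def}
\dfc(\cS)\le p-q\qquad\text{whenever } |\cS|\le p\ \text{ or }\ \dep(\cS)<q .
\end{equation}
Accumulating deficiency is a form of the dichotomy method of~\cite{KST18}. The certificate count in the next proof comes from~\cite{KS26}.

\begin{lemma}\label{lem:sample}
There is a constant $C_0$ with the following property. Let $h,u\ge C_0\log(s(h+u))$ be positive integers, and let $\G$ be a finite family of $s$-convex sets. Then one of the following holds.
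\begin{enumerate}
\item[(a)] Some $\cS\subseteq\G$ has $\dep(\cS)\le2h$ and $\dfc(\cS)\ge u/2$.
\item[(b)] Some $\E\subseteq\G$ has $|\E|<h+u$ and $\tau(\G\setminus\E)\le W\bigl(s,\frac{u}{h+u}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k=h+u$. We may assume $|\G|\ge k$. Consider the weight functions $w\colon\G\to[0,1]$ of total weight $k$, and apply the minimax theorem, using one point for each intersecting subfamily. There are two cases.

In the first case, some finitely supported probability measure $\mu$ has $\sum_Fw_F\mu(F)>h$ for all such $w$. Then fewer than $k$ members have $\mu(F)\le h/k$, and (b) holds.

In the second case, some $w$ satisfies $\sum_{F\ni x}w_F\le h$ for all $x\in\R^d$. Put each $F$ into $\cS$ independently with probability $w_F$. A \emph{certificate} consists of between $1$ and $d$ intersecting components from distinct members, and its \emph{point} is the lexicographic minimum of their intersection. The expected number of certificates whose members all lie in $\cS$ is at most $d(sk)^d$.

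Condition on the members of one certificate lying in $\cS$. The other members of $\cS$ containing its point have expected number at most $h$. The members of $\cS$ missing its point have expected number at least $u$. By Chernoff's bound, with probability $1-e^{-\Omega(\min\{h,u\})}$ the point lies in at most $2h$ members of $\cS$ and misses at least $u/2$. For large $C_0$, some nonempty $\cS$ has this property for all its certificates. By Lemma~\ref{lem:lex}, $\dep(\cS)$ is attained at the point of a certificate, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Take $h=\lfloor q/3\rfloor$ and $u=2(p-q)+1+\lceil C_0\log(sp)\rceil$. For large $C$ we have $u\le h$ and $h+u\le p$. Alternative (a) of Lemma~\ref{lem:sample} contradicts~\eqref{eq:def}. In alternative (b), $\tau(\E)\le p-q+1$ by~\eqref{eq:def}, and Proposition~\ref{prop:W} bounds $\tau(\F\setminus\E)$.
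\end{proof}

\begin{lemma}\label{lem:peel}
There is an integer constant $C_1$ such that, for every positive integer $T$, every finite family $\G$ of $s$-convex sets with $\tau(\G)\ge T$ has a subfamily $\cS$ with
\[
\dfc(\cS)\ge T-3C_1\Lambda_d(s)\qquad\text{and}\qquad \dep(\cS)=O\bigl(s^{d+\delta}+sT^{1-1/\rho}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_d(s)$ and let $C_1$ be large. For an integer $u\ge C_1\Lambda$, put
\[
h=h(u)=\bigl\lceil C_1(s^{d+\delta/2}+su^{1-1/\rho})\bigr\rceil .
\]
Then $\log(s(h+u))=O(\log u)$ and $\min\{h,u\}\ge u^{1-1/\rho}$, so Lemma~\ref{lem:sample} applies. We claim that $W(s,u/(h+u))\le u$. If $u\le h$, then Proposition~\ref{prop:W}, with the admissible exponent $d$, gives the bound $O(\Lambda+us^{d+\delta/2}/h)=O(u/C_1)$. If $u>h$, then~\eqref{eq:net} gives $O((su/h)^\rho)=O(u/C_1^\rho)$. This proves the claim.

It follows that every family with $\tau>2u$ has a subfamily with $\dep\le2h(u)$ and $\dfc\ge u/2$. Indeed, in alternative (b) we have $\tau(\E)>u$, so $\dfc(\E)\ge u$ and $\dep(\E)<h$.

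Start with $\cS=\emptyset$ and write $v=T-1-\dfc(\cS)$, so that $\tau(\G\setminus\cS)\ge v$. While $v\ge3C_1\Lambda$, apply the last paragraph to $\G\setminus\cS$ with $u=\lfloor v/3\rfloor$, and add the resulting subfamily to $\cS$. Each step lowers $v$ by at least $v/10$. When the process stops, $\dfc(\cS)\ge T-3C_1\Lambda$.

The depth of $\cS$ is at most the sum of $2h(u)$ over all steps. The terms $su^{1-1/\rho}$ sum to $O(sT^{1-1/\rho})$. The term $s^{d+\delta/2}$ is the larger one only when $u\le s^{O(1)}$, which happens in $O(\log(2s))$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:lower}(a), proved in Section~\ref{sec:lower}. Suppose that $\F$ has the $(p,q)$-property and $\tau(\F)\ge T:=p-q+1+3C_1\Lambda_d(s)$. Since $\Lambda_d(s)\le(ds)^d$, we have $T=O(p)$. For large $C$, Lemma~\ref{lem:peel} gives a subfamily with $\dep<q$ and $\dfc>p-q$. This contradicts~\eqref{eq:def}.
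\end{proof}

In the plane we need a version that loses no constant factor.

\begin{proposition}\label{prop:transfer}
There is a constant $C$ such that, for every integer $u\ge\max\{s,C\}$ and all $p\ge q\ge C(s^{d+\delta}+sp^{1-1/\rho}+u^2\Lambda_d(s))$,
\[
\HD_d^{(s)}(p,q)\le p-q+W(s,1/u)+2 .
\]
\end{proposition}

\begin{proof}
Suppose that $\tau(\F)$ is larger, and take $\cS$ from Lemma~\ref{lem:peel} with $T=p-q+1$. While $\dfc(\cS)\le p-q$, we have $\tau(\F\setminus\cS)\ge W(s,1/u)+2$. Apply Lemma~\ref{lem:sample} to $\F\setminus\cS$ with $h=u^2$. Either alternative gives a subfamily with $\dep\le2u^2$ and $\dfc\ge1$, since in (b) we have $\tau(\E)\ge2$. Add it to $\cS$. After at most $3C_1\Lambda_d(s)$ steps, $\dfc(\cS)>p-q$ and $\dep(\cS)<q$, contradicting~\eqref{eq:def}.
\end{proof}

\begin{remark}\label{rem:drop}
By Lemma~\ref{lem:ramsey} and Proposition~\ref{prop:transfer}, the additive term is at most $\Lambda_d(s)+2$ once $q$ also exceeds a tower of bounded height in $s$. In the plane this is at most $2s+1$. By Theorem~\ref{thm:plane}(b), the planar additive term is therefore not a function of $s$ alone above any polynomial threshold.
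\end{remark}

\section{The planar case}\label{sec:plane}

\subsection{The upper bound}

Say that $N$ \emph{blocks} a collection of sets if $N$ meets every triangle whose vertices lie in three different sets of the collection. Katchalski and Meir~\cite{KM88} showed that about $2m$ points pierce the interiors of all triangles spanned by $m$ points in general position. We need an analogue for large clusters, and begin with convex position.

A \emph{convex sequence} is a cyclic sequence of compact convex sets with nonempty interiors such that every choice of one point from each is in strictly convex position, in the given cyclic order.

\begin{lemma}\label{lem:convex}
For large $m$, every convex sequence of length $2m^{10}$ has $m$ members that are blocked by $2m+O(m/\log m)$ points.
\end{lemma}

\begin{proof}
Choose a generic point, called a \emph{mark}, in every second member, and number the marks cyclically. An \emph{arc} $[a,a']$ is a set of at least two consecutive marks. It \emph{holds} the unmarked members between its ends. A \emph{unit arc} has two marks and holds one member, with which we identify it.

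\emph{Good triples.} Let $A=[a,a']$, $B=[b,b']$, $C=[c,c']$ be disjoint arcs in cyclic order. The \emph{inner} side of the line $ab'$ is the open side containing $C$. Define the inner sides of $bc'$ and $ca'$ cyclically. The triple is \emph{good} if the three inner sides have a common point.

The six unbounded regions of these three lines contain the six sides of the hexagon, and each region lies on one or two inner sides. So the bounded region, which is inside the hexagon, lies on all three inner sides or on none. The \emph{complementary} triple $([a',b],[b',c],[c',a])$ has the same lines with the sides reversed. Hence:
\begin{itemize}
\item[(G1)] Exactly one of a triple and its complementary triple is good.
\end{itemize}
In a convex polygon, the cap cut off by a chord from $A$ to $B$ lies in the cap cut off by $ab'$. The same holds for the other two pairs of arcs. Hence:
\begin{itemize}
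\item[(G2)] If a triple is good, then so is every triple of sub-arcs. Moreover, one point lies in all triangles with one vertex in a member held by each of the three arcs.
\end{itemize}

\emph{A dichotomy.} Let $I=[u,v]$ have at least $8n$ marks. Then one of the following holds.
\begin{itemize}
\item[(D1)] $I$ contains $n$ disjoint unit arcs that are blocked by $n$ points.
\item[(D2)] $I$ contains an arc $[a,b]$ with at least $|I|/(2n)$ marks such that $([a,c],[c+1,b],[v,u])$ is good whenever $a<c<b-1$.
\end{itemize}
To see this, split $I\setminus\{u,v\}$ into $n$ arcs $[a_i,b_i]$ with at least $|I|/(2n)$ marks each. If none of them is as in (D2), then (G1) gives good triples $([u,a_i],[c_i,c_i+1],[b_i,v])$ for $i=1,\dots,n$. Their points block the unit arcs $[c_i,c_i+1]$, since the $i$-th point lies in each triangle whose middle vertex is held by the $i$-th arc.

Consequently, if $k$ is a power of two, then every arc with at least $8k(6k)^{\log k}$ marks contains $k$ disjoint unit arcs blocked by $k$ points. Indeed, apply the dichotomy with $n=k$. In case (D2), take $c$ in the middle, keep the point of the good triple, and recurse into $[a,c]$ and $[c+1,b]$. If (D1) ever occurs, we are done. Otherwise, stop at depth $\log k$ and take a unit arc in each leaf. Of any three leaves, two separate at a node that does not contain the third, and the point of that node handles them.

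\emph{The top level.} Put $\ell=\lceil\log m\rceil$. Let $k\in[\ell^7,2\ell^7)$ be a power of two, let $m'=\lceil m/k\rceil$, and let $D$ be the least integer with $\ell^D\ge2m'$. Start with an arc of $m^2\ell^{8D}\le m^{10}$ marks and build a random tree of depth $D$. Divide each node into $\ell$ equal slots, divide each slot into $g=\ell^7$ equal arcs, and choose one child uniformly from each slot. Each leaf has $m^2$ marks.

Take three nodes, none an ancestor of another, and condition on their ancestors. They lie in disjoint slots, at independent uniform positions in $[g]$. If the positions $(i_1,i_2,i_3)$ give a triple that is not good, then by (G1) and (G2) all positions $(i_1+t,i_2+t,i_3+t)$ with $t\ge1$ give good triples. The cube $[g]^3$ is covered by at most $3g^2$ such diagonals. So the triple fails to be good with probability at most $3/g$.

For each leaf, consider the triples of this kind among the children of its ancestors. There are at most $(\ell D)^3\le\ell^6$ of them, so all are good with probability at least $1-3/\ell$. Fix a tree in which this holds for $m'$ leaves, the \emph{top arcs}, and take the points of these triples. Any three top arcs lie in the three nodes of one such triple: use the two children at which the deepest pair separates, and the node at which the third branches off. So $m'\ell^6$ points pierce all triangles whose vertices are held by three different top arcs.

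\emph{The bottom level.} Apply the dichotomy with $n=m$ to each top arc. If (D1) occurs, the lemma follows. Otherwise each top arc contains an arc $[a,b]$ as in (D2) with at least $m/2$ marks. Since $8k(6k)^{\log k}=m^{o(1)}$, this arc contains $k$ disjoint unit arcs blocked by $k$ points. Add the points of the $k-1$ good triples in (D2) that separate consecutive unit arcs. These pierce every triangle with vertices in two of these unit arcs and in another top arc.

We have blocked $km'\ge m$ members with at most $2km'+m'\ell^6=2m+O(m/\log m)$ points.
\end{proof}

We reduce to convex position using a theorem of Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir~\cite{APPRS05}: a semialgebraic graph of bounded complexity on $R$ vertices has a clique or an independent set of size $R^{\Omega(1)}$. The random choice of cells below is in the spirit of~\cite{BV24}.

\begin{lemma}\label{lem:block}
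For large $m$, every standard set $P\subset\R^2$ has $m$ disjoint subsets of size at least $m^{-O(1)}|P|$ that are blocked by $2m+O(m/\log m)$ points.
\end{lemma}

\begin{proof}
Let $R$ be a large fixed power of $m$, and let $r=R^7$. Apply Lemma~\ref{lem:partition} and choose $R$ cells independently and uniformly, with triangles $\Delta_1,\dots,\Delta_R$. A line meeting three triangles can be moved, still meeting them, until it contains two of their vertices. It is then determined by two of the triangles and meets the third. So three given $\Delta_i$ have a line transversal with probability $O(r^{-1/2})$. Fix a choice in which no three have one. In particular, the $\Delta_i$ are disjoint.

Apply Lemma~\ref{lem:partition} again to each chosen cell, and choose a random subcell $X_i$ with triangle $\Delta_i'$. A line through a vertex of $\Delta_i$ that meets $\Delta_i'$ and $\Delta_j'$, where $j\ne i$, can be rotated until it contains a further vertex belonging to one of these two triangles. So such a line exists with probability $O(r^{-1/2})$. Fix a choice with no such line for any $i\neq j$. Note that $|X_i|=|P|/(4r^2)$.

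Label the sides of each $\Delta_i$ by $1,2,3$. By continuity, all segments from $\conv X_i$ to $\conv X_j$ leave $\Delta_i$ through the interior of the same side $\sigma(i,j)$. This label is a semialgebraic function of $\Delta_i$ and of one fixed point from each of $X_i$ and $X_j$. A bounded number of applications of~\cite{APPRS05} leaves $2m^{10}$ indices on which $(\sigma(i,j),\sigma(j,i))$ has the same value $(\sigma,\sigma')$ for all $i<j$.

Suppose $\sigma\ne\sigma'$. Consider a triangle with vertices in $X_a,X_i,X_b$, where $a<i<b$. Its two edges at $X_i$ leave $\Delta_i$ through the sides $\sigma$ and $\sigma'$, and its third edge misses $\Delta_i$. It therefore contains an endpoint of side $\sigma$ of $\Delta_i$. So any $m$ of the sets are blocked by $2m$ points.

Suppose $\sigma=\sigma'$. Then the line of side $\sigma$ of $\Delta_i$ strictly separates $\conv X_i$ from all the other hulls. Since no line meets three hulls, the orientation of each triple is constant. The hulls thus form a convex sequence in some cyclic order, and Lemma~\ref{lem:convex} applies.
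\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(a)]
By Theorem~\ref{thm:main} we may assume that $s$ is large. Apply Lemma~\ref{lem:block} with $m=s+1$, and add a centerpoint of each subset. Let $F$ be $s$-convex and contain more than two thirds of every subset. If $F$ avoids all our points, then each subset is met by at least two components, while each component meets at most two subsets. This gives $m\le s$, a contradiction. Thus $W(s,s^{-c})\le3s+O(s/\log s)$ for some integer constant $c$. Now use Proposition~\ref{prop:transfer} with $u=s^c$.
\end{proof}

\subsection{A matching lower bound}

The following criterion works in every dimension. It is a discrete form of the argument with small holes in~\cite{KS26}.

\begin{lemma}\label{lem:cover}
Let $P\subset\R^d$ be finite and nonempty. Suppose that for every set $N$ of at most $n$ points there are at most $s$ subsets of $P$ whose convex hulls avoid $N$ and which together miss fewer than $|P|/q$ points of $P$. Then $\HD_d^{(s)}(p,q)\ge p-q+n+1$.
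\end{lemma}

\begin{proof}
Take all unions of at most $s$ hulls of subsets of $P$ that miss fewer than $|P|/q$ points, together with $q$ balls containing $P$. Any $q$ of these sets share a point of $P$, and no $n$ points pierce them all. Add $p-q$ distinct singletons outside the balls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(b)]
Put $D=\lceil\log(20sq)\rceil$, $M=2^D$ and $\zeta=\log D/\log s$. Let $n=\lfloor(3-C'\zeta)s\rfloor$ for a large constant $C'$. We show that the additive term exceeds $n$. By Theorem~\ref{thm:lower}(a) we may assume $C'\zeta\le2$, so that $s\le n\le3s$.

\emph{The point set.} We use a recursive set of Erd\H{o}s--Szekeres type. Let $P$ consist of the points
\[
\Bigl(i,\ \sum_jb_j(i)(100M)^j\Bigr),\qquad 0\le i<M,
\]
where $b_j(i)$ is the $j$-th binary digit of $i$. A \emph{node} is the set of points indexed by a dyadic interval. The \emph{band} of a node with halves $L,R$ is the open horizontal strip between $L$ and $R$. Distinct nodes have disjoint bands.

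When studying one node, we rescale heights so that its band is $0<y<1$. With $\xi=1/(50M)$, the heights of $L$ then lie in $[-\xi,0]$ and those of $R$ in $[1,1+\xi]$. It follows that no three points of $P$ are collinear. Also, for $a\in\conv L$ and $b\in\conv R$,
\begin{equation}\label{eq:height}
\text{the height of }(1-\theta)a+\theta b\text{ differs from }\theta\text{ by at most }\xi\qquad(0\le\theta\le1).
\end{equation}

\emph{Blocks.} Let $|N|\le n$. Vertical lines through every third point of $N$, in order of abscissa, create at most $h=\lfloor n/3\rfloor+1$ open slabs, each containing at most two points of $N$. For each slab choose a \emph{cutting line} containing those points. Discard the points of $P$ that lie on a cutting line, or whose abscissa differs by less than $1$ from that of a point of $N$. We discard at most $2h+2n\le10s<M/q$ points.

The remaining points of a slab, if any, form a \emph{block} $A$. Its cutting line splits it into an upper part $A^+$ and a lower part $A^-$ (right and left, if the line is vertical). The hull of each part avoids $N$. We shall halve the number of parts by merging them in pairs.

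\emph{Merging.} Let $A\subseteq L$ and $B\subseteq R$ be blocks in the two halves of a node. We claim that every $z\in N\cap\conv(A^+\cup B^-)$ lies in the band of that node. Such a $z$ can exist only if both parts are nonempty.

Suppose that $z$ has height at most $0$. By~\eqref{eq:height}, its abscissa is within $\xi M=1/50$ of that of a point of $\conv A^+$. Because of the discarded points, $A^+$ then has points on both sides of $z$, at horizontal distance at least $1$. So $z$ lies in the slab of $A$, and hence on its cutting line. This line is not vertical and passes below both points, so its slope is at most $\xi$ in absolute value. It therefore passes below $B$ as well. Thus $A^+\cup B^-$ lies strictly above a line through $z$, a contradiction. The case of height at least $1$ is symmetric, and the claim follows.

Next, let $A',B'$ be blocks in $L,R$ to the right of $A,B$, respectively. By~\eqref{eq:height}, at each height in the band, $\conv(A'\cup B')$ lies at least $1-2/50$ to the right of $\conv(A\cup B)$. So the two hulls are disjoint within the band.

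\emph{Choosing a scale.} The \emph{load} of a node is the number of blocks it contains. For $\ell\ge1$, at most $Dh/\ell$ nodes have load greater than $\ell$. Let $k$ be the largest integer with $D^{2k+1}\le h$. Since $\zeta$ is small, $k\ge1/(4\zeta)$. For some $\ell\in\{D^2,D^4,\dots,D^{2k}\}$, the bands of the nodes with load in $(\ell,\ell D^2]$ contain at most $n/k$ points of $N$ in total.

Call a block \emph{heavy} if the smallest node containing it has load greater than $\ell$. Distinct blocks have distinct smallest nodes, so at most $Dh/\ell\le h/D$ blocks are heavy. A \emph{region} is a maximal node of load at most $\ell D^2$. There are at most $1+h/(\ell D)$ regions, and every block that is not heavy lies in one.

In each region, list these blocks from left to right as $A_1,A_2,\dots$, and merge $A_i^+$ with $A_{i+\ell}^-$ whenever both blocks exist. The smallest node containing $A_i\cup A_{i+\ell}$ has load in $(\ell,\ell D^2]$. Neither block is heavy, so they lie in different halves of this node. By the two facts on merging, there are at most $n/k$ incidences between $N$ and the hulls of the merged sets. Split each merged set by the vertical lines through the points of $N$ in its hull. Now all hulls avoid $N$.

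At most $h/D+\ell(1+h/(\ell D))\le3h/D$ upper parts remain unmerged. Since $1/D\le\zeta$, the total number of sets is at most
\[
h+\frac{3h}{D}+\frac nk\le\frac n3+O(\zeta s)\le s
\]
for large $C'$. Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\section{Lower bounds in a general dimension}\label{sec:lower}

The first construction is the stretched diagonal of Bukh, Matou\v{s}ek and Nivasch~\cite{BMN11}. We prove directly the one property of it that we need.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Put $n=\Lambda_d(s)-1$ and take an integer $M>2dnq$. Let $T_1=3M$ and $T_{j+1}=3MT_j^M$. Let $P$ consist of the points $a_y=(T_1^y,\dots,T_d^y)$ for $y\in[M]$.

Every $z\in\conv P$ has the form $(T_1^{x_1},\dots,T_d^{x_d})$ with real $x_j\in[1,M]$. The \emph{level} of $y$ is the largest $j$ with $y>x_j$, or $0$ if there is none. It is nondecreasing in $y$, so the levels form a pattern whenever all $d+1$ of them occur.

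Suppose that $z=\sum_{y\in Y}w_ya_y$ is a convex combination and that $|y-x_j|\ge1$ for all $y\in Y$ and all $j$. We claim that $Y$ meets every level. For each $j\in[d]$ we have
\[
\sum_{y\in Y}w_yT_j^{\,y-x_j}=1 .
\]
Hence $w_y\le1/T_i$ when $y$ has level $i\ge1$. The positive levels have total weight at most $M/T_1<1$, so level $0$ occurs. In the $j$-th equation, the levels below $j$ contribute at most $1/T_j\le1/3$, and those above $j$ at most $MT_j^M/T_{j+1}=1/3$. So level $j$ occurs too.

A set $N$ of at most $n$ points thus determines fewer than $\Lambda_d(s)$ patterns. Color $[M]$ with $s$ colors so that no class crosses any of them. Discard the at most $2dn<M/q$ indices at distance less than $1$ from some $x_j$ of a point of $N\cap\conv P$. By the claim, the hulls of the remaining color classes avoid $N$. Apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
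Let $\gamma=q/p\le1/4$ and let $P$ be a finite multiset. Take all unions of at most $s$ hulls of subsets of $P$ that contain at least $\gamma|P|$ points, and add $p$ balls containing $P$. By averaging, this family has the $(p,q)$-property. Let $N$ be a smallest piercing set.

As long as possible, choose a convex set that avoids $N$ and covers at least $\gamma|P|/s$ new points of $P$. Since $N$ pierces the family, the process stops after fewer than $s$ steps, having covered a multiset $P'$ with $|P'|<\gamma|P|$. A convex set that avoids $N$ and contains at least $2\gamma|P|/s$ points must contain more than $|P'|/s$ points of $P'$. Thus
\[
f_d(2\gamma/s)\le\HD_d^{(s)}(p,q)+f_d(1/s).
\]
Two distant copies of an extremal multiset show that $f_d(\eps/2)\ge2f_d(\eps)$. Hence $f_d(1/s)\le f_d(4\gamma/s)\le\frac12f_d(2\gamma/s)$, and the result follows.
\end{proof}

\appendix
\section{The growth of $\Lambda_d$}\label{app:growth}

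Let $Z_k(n)$ be the least number of patterns on $[n+1]$ such that every $(k+1)$-element subset crosses one of them. Identify a pattern with its $d$ cuts, and a subset with the $k$ intervals of cuts between its consecutive elements. Then $Z_k(n)$ is the number of $d$-tuples needed to stab all interval chains of size $k$ in $[n]$.

We use the bounds of~\cite{AKNSS08} in the form given in~\cite[Section~4]{BMN11}. Let $A_1(n)=2n$, let $A_m(n)$ be the $n$-fold iterate of $A_{m-1}$ at $1$, and let $A(m)=A_m(3)$. Put $\alpha_m(x)=\min\{n:A_m(n)\ge x\}$ and $\alpha(x)=\min\{m:A(m)\ge x\}$. For each $d\ge3$ there are functions $P_d,Q_d$ and positive constants $c,c',c''$ such that, for all $m\ge3$ and all $n$,
\begin{equation}\label{eq:chains}
Z_{P_d(m)}(n)\le c\,n\alpha_m(n),\qquad Z_{Q_d(m)}(n)\ge c'n\alpha_m(n)-c''n .
\end{equation}
Both $P_3(m)$ and $Q_3(m)$ are $\Theta(m)$. For $d\ge4$ we have $P_d(m)\le2^{(1+o(1))\beta_d(m)}$ and $Q_d(m)\ge2^{(1-o(1))\beta_d(m)}$. The same section of~\cite{BMN11} shows that $\alpha_{\alpha(x)-3}(x)>A(\alpha(x)-2)$ whenever $\alpha(x)\ge4$.

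\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For $d=2$, the $2s-1$ patterns on $[2s+1]$ whose middle interval is a singleton are $s$-forcing, since some color occurs three times. The lower bound is in Lemma~\ref{lem:Lambda}.

Let $d\ge3$ and let $s$ be large. Put $m=\alpha(s)+1$ and $k=P_d(m)$. Every $s$-coloring of $[ks+1]$ has a class of size at least $k+1$. Also $ks\le s^2\le A(m)$, so $\alpha_m(ks)\le3$. By~\eqref{eq:chains},
\[
\Lambda_d(s)\le Z_k(ks)=O\bigl(s\,P_d(\alpha(s)+1)\bigr).
\]

For the lower bound, put $x=\lfloor s/2\rfloor$ and $k=Q_d(\alpha(x)-3)$, and note that $\alpha(x)\ge\alpha(s)-1$. By~\eqref{eq:chains} and the upper bound just proved,
\[
Z_k(x)\ge x\bigl(c'A(\alpha(x)-2)-c''\bigr)>\Lambda_d(s).
\]
Take a shortest $s$-forcing list on at most $d\Lambda_d(s)+1$ elements. Restricting the patterns to any $x+1$ elements, we find $k+1$ of these elements that cross no pattern. Remove such sets one at a time, each as a color class, until at most $x$ elements remain. Give the remaining elements separate colors. This coloring must use more than $s$ colors, so
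\[
s<\frac{d\Lambda_d(s)+1}{k+1}+\frac s2 .
\]
Hence $\Lambda_d(s)=\Omega(sk)$, and the estimates for $P_d$ and $Q_d$ give the theorem.
\end{proof}

\end{document}
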